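\documentclass{amsart}
\usepackage{amssymb}
\def\bC{{\bf C}}
\def\bQ{{\bf Q}}
\def\bP{{\bf P}}
\def\bA{{\bf A}}
\def\Gm{{\bf G}_m}
\def\Ga{{\bf G}_a}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\fs{\mathfrak s}
\def\fS{\mathfrak S}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\dra{\dashrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{\bf Examples}
\numberwithin{equation}{section}

\begin{document}
\title{Hyperbolic dynamics and first integrals mod $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamical system over a number field can acquire first integrals when it is reduced modulo a prime. We consider skew products, with values in any connected linear algebraic group, over a cohomologically hyperbolic rational map of any dimension. We prove that such a system has first integrals modulo infinitely many primes if and only if it has a semi-invariant in characteristic zero. It follows that semisimple difference Galois groups of such systems survive reduction modulo almost all primes, that a cohomologically hyperbolic map without differential invariants has none, of any order, modulo almost all primes, and that Buium's local-global principle for invariant forms holds for these maps in every dimension.
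\end{abstract}
\maketitle

\section{Motivation and statement of the Theorem}

Let $f:X\dra X$ be a dominant, separable, rational self-map of a smooth irreducible projective variety of dimension $n\geq1$ over an algebraically closed field $k$. For $h\in k(X)$ write $\sigma h=h\circ f$. A non-constant $h$ is a {\it first integral} of $f$ if $\sigma h=h$. It is a {\it semi-invariant} if
\[\sigma h=\alpha h+\beta,\qquad \alpha\in k^\times,\ \beta\in k.\]
We shall apply these notions to skew products. Let $G$ be a connected linear algebraic group. A rational map $A:X\dra G$ will be called a {\it cocycle}; it defines
\[f_A:X\times G\dra X\times G,\qquad f_A(x,g)=(f(x),A(x)g).\]
A cocycle with values in $\Gm$ (respectively $\Ga$) is {\it cohomologous to a constant} if it equals $c\cdot\sigma b/b$ (respectively $c+\sigma b-b$) with $c\in k$ and $b\in k(X)$.

Suppose that $X,f,G,A$ are defined over a number field $F\subset\bC$. For a finite place $\wp$ of $F$ let $k_\wp$ be an algebraic closure of the residue field, and let $p$ be its characteristic. For almost all $\wp$, that is for all but finitely many, we have reductions $X_\wp,f_\wp,G_\wp,A_\wp$ over $k_\wp$. Our question is when the reductions of $f_A$ have first integrals. The first three examples below show what this question contains. The fourth gives one way in which such integrals arise.

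\begin{example}\label{ex}
1) {\it Invariant forms}. Fix a non-zero rational $n$-form $\omega_0$ and write $f^*\omega_0=J\omega_0$. A {\it form} is an expression $\omega=u\omega_0^\nu$ with $u\in k(X)^\times$ and with non-zero integer {\it weight} $\nu$. It is {\it invariant} if $f^*\omega=\omega$ and {\it semi-invariant} if $f^*\omega=c\omega$ with $c\in k^\times$. For $G=\Gm$ and $A=J$ this says that $u(x)g^\nu$ is a first integral, respectively a semi-invariant, of $f_A$. Buium \cite{Buium} proved that a map of degree $\geq2$ on $\bP^1$ which has invariant forms modulo infinitely many $\wp$ has a semi-invariant form over $\bC$. Equivalently, it is {\it flat}: it is conjugate to a power map, to a Chebyshev polynomial up to sign, or to a Latt\`es map.

2) {\it Differential invariants}. Let $R_m$ be the variety of $m$-jets of maps $(\bA^n,0)\to X$ with invertible differential. A {\it differential invariant of order} $\leq m$ is a first integral of the map that $f$ induces on $R_m$. Invariant foliations, webs, and affine or projective connections all give differential invariants. The formal transformations that preserve all differential invariants form Malgrange's Galois groupoid of $f$; cf.\ \cite{Casale}, \cite{CD}. Let $\Gamma_m$ be the group of $m$-jets of automorphisms of $(\bA^n,0)$. \'Etale coordinates on an open subset of $X$ identify $R_m$ birationally with $X\times\Gamma_m$. The induced map becomes $f_A$, where $A(x)$ is the $m$-jet of $f$ at $x$.

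3) {\it Linear difference systems}. If $G\subset GL_r$, then $f_A$ describes the fundamental solutions of $y\circ f=Ay$. The absence of first integrals means that the difference Galois group is all of $G$; cf.\ Lemma \ref{dense}. For $f(z)=z^d$ these are the Mahler systems.

4) {\it First integrals created by reduction}. Let $h$ be a semi-invariant of $f_A$ over $\bC$. Spreading out over a finitely generated ring and specializing, we get a semi-invariant $h_\wp$ over $k_\wp$ for almost all $\wp$. Every map $t\mapsto\alpha t+\beta$ with $\alpha\neq0$ has finite order over $k_\wp$. So $h_\wp$ has finitely many transforms, and their product is a first integral. Its degree is in general unbounded as $\wp$ varies.
\end{example}

Fix a very ample divisor $L$ on $X$, defined over $F$, and set
\[d_i(m)=((f^m)^*L)^i\cdot L^{n-i},\qquad \lambda_i=\lim_{m\to\infty}d_i(m)^{1/m}\qquad(0\leq i\leq n).\]
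The intersection is taken on the graph of $f^m$; for the existence of the limits see \cite{Dang}. The map $f$ is {\it cohomologically hyperbolic} if one of the dynamical degrees $\lambda_i$ is strictly larger than all the others. This holds for endomorphisms of $\bP^n$ of degree $\geq2$, for all polarized endomorphisms, and for birational surface maps with $\lambda_1>1$, such as H\'enon maps. For such maps Example 4 is the only explanation that is ever needed:

\begin{thm}\label{main}
Let $X,f,G,A$ be defined over a number field, with $f$ cohomologically hyperbolic. The following are equivalent.
\begin{enumerate}
\item[(a)] The reduction of $f_A$ has a first integral for infinitely many $\wp$.
\item[(b)] The reduction of $f_A$ has a first integral for almost all $\wp$.
\item[(c)] Over $\bC$, $f_A$ has a semi-invariant.
\item[(d)] Over $\bC$, either $f_A$ has a first integral, or there is a non-trivial homomorphism $\chi$ from $G$ to $\Gm$ or $\Ga$ such that $\chi(A)$ is cohomologous to a constant.
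\end{enumerate}
\end{thm}

In (a) there is no bound on the degrees of the first integrals, and the set of places may have density zero. In the next three Corollaries $f$ is as in the Theorem.

\begin{cor}\label{forms}
The map $f_\wp$ has an invariant form for infinitely many $\wp$ if and only if $f$ has a semi-invariant form over $\bC$.
\end{cor}

\begin{cor}\label{jets}
The map $f_\wp$ has a differential invariant for infinitely many $\wp$, of an order that may depend on $\wp$, if and only if $f$ has a differential invariant over $\bC$. In that case $f$ has one of order $\leq3$. For each fixed $m\geq2$ the same equivalence holds for differential invariants of order $\leq m$.
\end{cor}

\begin{cor}\label{strong}
Assume that $G=[G,G]$, for instance that $G$ is semisimple, and that $f_A$ has no first integral over $\bC$. Then for almost all $\wp$ its reduction has none. If $G=SL_r$ with $r\geq2$, then for these $\wp$ the coordinates of every non-zero solution of $\sigma y=A_\wp y$, in any difference field extension of $k_\wp(X)$, are algebraically independent over $k_\wp(X)$.
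\end{cor}

The proofs occupy Section 2 and have three parts. First, an inequality between intersection numbers bounds the degree of invariant subbundles of a fixed system, uniformly in $\wp$, so that such subbundles lift to characteristic zero. Next, a first integral mod $\wp$ reduces $A_\wp$ to a proper subgroup. This subgroup is unbounded, but differentiating the reduction gives a flat connection, which does lift. Hodge theory, together with theorems of Katz and Zuo, then gives (d). Finally, the reduction may exist only after a Frobenius twist of $A_\wp$. We exclude this by showing that a part of the twisted system would then lift as well.

\begin{rem}
The Theorem is false without a hypothesis on $f$, even for trivial $G$. Let $E^\natural$ be the non-split extension of an elliptic curve $E$ by $\Ga$, and let $f$ be multiplication by $2$ on $E^\natural$. Here $\lambda_1=\lambda_2=4$. A semi-invariant would be invariant under translation by all torsion points of $2$-power order. Over $\bC$ these are Zariski dense, because no proper closed subgroup of $E^\natural$ maps onto $E$. So there is no semi-invariant. In odd characteristic $p$, however, the image of multiplication by $p$ is an elliptic curve. The quotient by it is a surjective homomorphism $u:E^\natural_\wp\to\Ga$, and $u^{p-1}$ is a first integral.
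\end{rem}

\begin{rem}
For $X=\bP^1$, Corollary \ref{forms} is statement (**) of \cite{Buium}. For a polarized endomorphism, a semi-invariant form $\omega$ of weight $\nu$ gives a divisor $\Delta=-{\rm div}(\omega)/\nu$ with $f^*(K_X+\Delta)=K_X+\Delta\sim_{\bQ}0$. By \cite{MYY}, log canonical pairs of this kind become, after a birational modification, finite quotients of toric fibrations over abelian varieties. They are the analogues of flat maps. Outside the polarized case the class is much larger, since every H\'enon map has a semi-invariant area form. Buium also asked about correspondences between curves; see \cite{Saha}. Correspondences are not treated here.
\end{rem}

\begin{rem}
Corollary \ref{strong} is an analogue, for cocycles, of strong approximation for Zariski dense subgroups \cite{MVW}. The closest earlier result on linear systems is due to Roques \cite{Roques}: a Mahler equation over $\bQ(z)$ with a full set of algebraic solutions modulo almost all primes has a full set of rational solutions. Di Vizio's theorem \cite{DV} on $q$-difference equations has the same flavor, but there the base map is not hyperbolic. The case of trivial $G$ in our Theorem follows from Xie's semicontinuity of dynamical degrees \cite{Xie}.

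Several of our methods have precedents. The use of Siu's inequality in dynamics follows \cite{Dang} and \cite{Xie}. Lemma \ref{dense} is a rational version of the algebraic hull \cite{Zimmer}. Factorization of monodromy representations was applied to invariant foliations in \cite{LPRT}. Differentiating a subbundle of a Frobenius pull-back is classical in the study of semistability \cite{MR}, and a rank one instance is \cite[Lemma 2.4]{Buium}.
\end{rem}

\section{Proof of the Theorem}

We first state the main results that we quote. For Cartier divisors with real coefficients on a normal projective variety, write $P\leq Q$ if $Q-P$ is pseudo-effective. This relation is preserved by pull-back under generically finite surjective morphisms. An intersection number of nef divisors is monotone in each argument.

\begin{prop}\label{ineq}
Let $P,Q,D$ be nef divisors on a normal projective variety of dimension $n$, in any characteristic, with $D^n>0$. Then:
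\begin{enumerate}
\item[(i)] {\rm (Siu; \cite[Theorem 2.2.15]{Laz}, \cite{Dang})} $P\leq n\,\dfrac{P\cdot D^{n-1}}{D^n}\,D$.
\item[(ii)] {\rm (\cite[Theorem 1.1]{JL})} For $0\leq\ell\leq n$,
\[(P^\ell\cdot Q^{n-\ell})\,D^n\leq\binom n\ell(P^\ell\cdot D^{n-\ell})(D^\ell\cdot Q^{n-\ell}).\]
\end{enumerate}
\end{prop}

\begin{prop}\label{quoted}
{\rm (i) (Katz \cite[Theorem 13.0]{Katz}, applied to curves)} Consider a flat algebraic connection on a smooth complex variety, spread out over a finitely generated subring $R\subset\bC$. If its $p$-curvature vanishes at all closed points of a dense open subset of ${\rm Spec}\,R$, then it has regular singularities and its local monodromies have finite order.

{\rm (ii) (Zuo \cite{Zuo}; \cite[Th\'eor\`eme 1]{CCE})} Let $Y$ be a smooth complex projective variety. Let $\rho$ be a linear representation of $\pi_1(Y)$ whose image is torsion free and has semisimple Zariski closure. There is a surjective morphism $sh:Y\to S$ with connected fibers, $S$ normal projective of general type, with the following property. For a morphism $Z\to Y$ from a connected projective variety, $Z\to S$ is constant if and only if $\pi_1(Z)$ has finite image under $\rho$.
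\end{prop}

From now on $f$ is cohomologically hyperbolic. We discard finitely many places, so that $X_\wp$ and $G_\wp$ are smooth and connected, $A_\wp$ is defined, and $f_\wp$ is dominant and separable of the same degree $e$ as $f$. The next Lemma is the only place where hyperbolicity is used directly.

\begin{lem}\label{nef}
There is a constant $C$ such that the following holds over $\bC$, and over $k_\wp$ for almost all $\wp$. Let $M$ be a nef Cartier divisor on a normal projective birational model of $X$. If $a\geq0$ and $-aL\leq f^*M-M\leq aL$ on some higher model, then $M\cdot L^{n-1}\leq Ca$.
\end{lem}

\begin{proof}
Let $\lambda_\ell$ be the largest dynamical degree and set $d'(m)=\max_{i\neq\ell}d_i(m)$. Choose $\eta>1$ with $\eta^n\lambda_i<\lambda_\ell$ for all $i\neq\ell$. For large $m$ and $\kappa=\eta^m$ we have
\begin{equation}\label{gap}
\kappa\,d_\ell(2m)>\binom n\ell(n+2)^{2n}\bigl(d_\ell(m)+\kappa^nd'(m)\bigr)^2,
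\end{equation}
because the $m$-th roots of the two sides tend to $\eta\lambda_\ell^2$ and $\lambda_\ell^2$. Fix such an $m$. Spreading out a resolution of $f,\dots,f^{2m}$ shows that the numbers $d_i(1),\dots,d_i(2m)$ are unchanged by reduction at almost all $\wp$. Only these numbers will be used.

Work on a model on which $L_i=(f^i)^*L$ and $M_i=(f^i)^*M$ are defined for $0\leq i\leq2m$. Put $\delta=M\cdot L^{n-1}/L^n$. The hypothesis, Proposition \ref{ineq}(i) and the projection formula give
\[\pm(M_{i+1}-M_i)\leq aL_i,\qquad M_i\leq n\delta L_i,\qquad \sum_{i<2m}L_i\leq bL_m,\]
where $b$ depends only on the numbers above. We claim that $\delta\leq\kappa ab$, which proves the Lemma.

Suppose not, and consider the nef divisor $D=L_m+(\kappa/\delta)M_m$. Expanding $D^n$ we get $D^n\geq\kappa L_m^n\geq\kappa e^m$. Since $M_m\leq M_0+abL_m$ and $M_m\leq M_{2m}+abL_m$, we also have
\[D\leq2L_m+n\kappa L_0,\qquad D\leq2L_m+n\kappa L_{2m}.\]
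Therefore
\begin{align*}
D^\ell\cdot L_0^{n-\ell}&\leq(n+2)^n\bigl(d_\ell(m)+\kappa^nd'(m)\bigr),\\
L_{2m}^\ell\cdot D^{n-\ell}&\leq e^m(n+2)^n\bigl(d_\ell(m)+\kappa^nd'(m)\bigr).
\end{align*}
Proposition \ref{ineq}(ii), with $P=L_{2m}$ and $Q=L_0$, now contradicts (\ref{gap}).
\end{proof}

We also discard the places excluded by this Lemma. In the next two Lemmas $k$ is $\bC$ or one of the remaining fields $k_\wp$.

\begin{lem}\label{bound}
{\rm (i)} Let $\phi:X\dra\bP^r$ satisfy $\phi\circ f=B\phi$, where $B\in GL_{r+1}(k(X))$. Assume that $B$ and $B^{-1}$ are proportional to matrices with entries in $H^0(X,aL)$. Then $\phi$ is given by sections of $\lceil Ca\rceil L$. If $B$ is constant then $\phi$ is constant. In particular $f$ has no semi-invariant.

{\rm (ii)} If $u$ is a morphism from $X$ to an abelian variety and $u\circ f-u$ is constant, then $u$ is constant.
\end{lem}

\begin{proof}
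(i) Let $M=\phi^*\mathcal O(1)$ on a model. The linear system of $\phi\circ f$ is the moving part of a subsystem of $|M+aL|$, so $f^*M\leq M+aL$. Using $B^{-1}$ we get $M\leq f^*M+aL$. By Lemma \ref{nef}, the pull-back $D$ to $X$ of a general hyperplane has degree at most $Ca$. Let $\pi:X\to\bP^n$ be a finite linear projection. Then $\pi^*\pi_*D-D$ is effective and $\pi^*\pi_*D\sim(\deg D)L$, which proves the first assertion. If $B$ is constant take $a=0$. For a semi-invariant $h$ take $\phi=(1:h)$.

(ii) Apply Lemma \ref{nef}, with $a=0$, to the pull-back by $u$ of an ample divisor.
\end{proof}

A {\it module} over a field with an endomorphism $\sigma$ is a finite dimensional vector space with a $\sigma$-semilinear map $\Phi$ that takes bases to bases. One can form submodules, quotients, duals and tensor products. The rational $1$-forms $\Omega$ and the rational vector fields $T$ are modules over $k(X)$, with $\Phi=f^*$. A representation $V$ of $G$ gives the module $V_A=V\otimes k(X)$, with $\Phi=A^{-1}\sigma$. A connection $\nabla$ on a module is {\it compatible} if $\nabla\Phi=(f^*\otimes\Phi)\nabla$. A subspace is {\it horizontal} if it is stable under $\nabla$.

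Let $Y$ be a quasi-projective $G$-variety. An {\it equivariant point} of $Y$ is a point $s$ with values in the perfect closure of $k(X)$ such that $\sigma s=As$. In characteristic $p$, its {\it level} is the least $j\geq0$ such that $s$ is defined over $k(X)^{1/p^j}$. A reduced closed subgroup $H\subset G$ is {\it admissible} if $G/H$ has an equivariant point. Its image in any quotient of $G$ is then admissible for the induced cocycle. We call $A$ {\it dense} if $G$ is the only admissible subgroup.

\begin{lem}\label{dense}
Every equivariant point lies in a single $G$-orbit. If $A$ is dense, this orbit is a point; in particular the submodules of $V_A$ then come from subrepresentations of $V$. Moreover, $A$ is dense if and only if $f_A$ has no first integral.
\end{lem}

\begin{proof}
Let $Y_0$ be the smallest closed $G$-stable subvariety containing $s$; it is irreducible. A $G$-invariant rational function $u$ on $Y_0$ is regular at $s$, and $\sigma u(s)=u(s)$. By Lemma \ref{bound}, $u(s)$ is constant, hence so is $u$. By Rosenlicht's theorem $Y_0$ has an open orbit $O$, and $O$ contains $s$. Let $H$ be the reduced stabilizer of a closed point of $O$. The map $G/H\to O$ is bijective on points with values in perfect fields, so $H$ is admissible. If $A$ is dense, $O$ is therefore a point. This applies to submodules, which are equivariant points of Grassmannians.

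If $H\neq G$ is admissible, take a non-constant $u\in k(G/H)$. The function $u(g^{-1}s(x))$, raised to the power $p^j$ if $s$ has level $j>0$, is a first integral. Conversely assume that $A$ is dense and $h\circ f_A=h$. Choose a finite dimensional subspace $V\subset k[G]$, stable under left translations, such that $h$ is a ratio of two elements of $V\otimes k(X)$. The pairs $(P,Q)$ with $P=hQ$ form a non-zero submodule of $(V\oplus V)_A$. It comes from a subrepresentation. So $h$ lies in $k(G)$ and is invariant under left translations, and thus is constant.
\end{proof}

Put $K=\bC(X)$. The next two Lemmas restrict compatible flat connections over $K$.

\begin{lem}\label{closed}
Let $\theta\in\Omega$ be a closed form.
\begin{enumerate}
\item[(i)] If $f^*\theta-\theta$ is exact then $\theta$ is exact. If $f^*\theta=\theta$ then $\theta=0$.
\item[(ii)] Assume that $f^*\theta-\theta-\sum c_i\,da_i/a_i$ is exact, where $a_i\in K^\times$ and the $c_i\in\bC$ are not all zero. Then $\prod a_i^{m_i}$ is cohomologous to a constant for some integers $m_i$, not all zero.
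\end{enumerate}
\end{lem}

\begin{proof}
Let $\cH$ be the union of the groups $H^1(U,\bQ)$ over the dense Zariski open subsets $U\subset X$. Then $\cH\otimes\bC$ is the space of closed rational $1$-forms modulo exact ones. By \cite{Hodge}, $\cH$ is a union of mixed Hodge structures, with $W_1=H^1(X,\bQ)$ and $\cH/W_1$ of type $(1,1)$, and $f^*-1$ is a morphism. For $b\in K^\times$ let $[b]\in\cH$ be the class of $db/(2\pi\sqrt{-1}\,b)$. It vanishes only if $b$ is constant. The set $\cH\cap F^1$ consists of the rational multiples of the classes $[b]$, as one sees by exponentiating the integral of a logarithmic form.

We claim that $f^*-1$ is injective on $\cH$. Let $\psi$ be the endomorphism of ${\rm Alb}(X)$ induced by $f$. Then $f$ acts on ${\rm Alb}(X)/(\psi-1){\rm Alb}(X)$ by a translation, so this quotient is zero by Lemma \ref{bound}(ii). Hence the kernel of $f^*-1$ meets $W_1$ trivially. It is therefore of type $(1,1)$ and is spanned by classes $[b]$ with $\sigma b/b$ constant. Such $b$ are constant by Lemma \ref{bound}(i). This proves the claim, and with it the first part of (i). If $f^*\theta=\theta$, then $\theta=db$ with $\sigma b-b$ constant, so $b$ is constant.

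In (ii), apply a $\bQ$-linear form $\bC\to\bQ$ that does not kill all the $c_i$, and clear denominators. We get $\sum m_i[a_i]=(f^*-1)\xi$ with $\xi\in\cH$ and integers $m_i$ not all zero. Morphisms of mixed Hodge structures are strict and $f^*-1$ is injective, so $\xi\in F^1$. After multiplying by a positive integer, $\xi=[b]$. Then $(b/\sigma b)\prod a_i^{m_i}$ is constant.
\end{proof}

\begin{lem}\label{lie}
Let $\fS$ be a module over $K$ with a compatible flat connection $\nabla$. Assume that $\fS$ is an absolutely simple Lie algebra whose bracket is respected by $\Phi$ and $\nabla$. Then, for some $m\geq1$, the module $\Sym^m\fS$ has a horizontal submodule that is not stable under the adjoint action of $\fS$.
\end{lem}

\begin{proof}
Assume the contrary. In particular, $0$ and $\fS$ are the only horizontal submodules of $\fS$. Spread out the data over a finitely generated ring $R\subset\bC$ containing the integers of $F$. By Lemma \ref{bound}, the submodules of the reductions of $\fS$ at closed points of ${\rm Spec}\,R$ have Pl\"ucker coordinates in $H^0(X,a'L)$ for a fixed $a'$. So the existence of a proper non-zero horizontal submodule is expressed by finitely many polynomial equations and inequations over $R$. These have no solution over $\bC$. After localizing $R$, they have none over the algebraic closure of any residue field. We may also assume that the Killing form stays non-degenerate, so that all linear derivations of the reductions are inner.

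Let $\partial_1,\dots,\partial_n$ be the derivations attached to \'etale coordinates. The $p$-curvatures $\nabla_{\partial_i}^p$ are linear derivations, so we view them as elements of the reduction of $\fS$. They commute with each other and with $\nabla$. Their span is stable under $\Phi$, since $p$-curvature commutes with separable pull-back. This span is a commutative horizontal submodule, so it is zero. By Proposition \ref{quoted}(i), $\nabla$ has regular singularities and finite local monodromies.

On a small Zariski open set $U\subset X$ the horizontal sections form a local system of simple Lie algebras. Let $\fs$ be its fiber and $\rho:\pi_1(U)\to{\rm Aut}(\fs)$ its monodromy. Let $\Pi$ be the image of $\rho$ and $\bar\Pi$ its Zariski closure. Choose a dense open $U_1\subset U$ such that $f:U_1\to U$ is a morphism and $\Phi$ identifies the local system on $U_1$ with its pull-back. After choosing base points and a path between them, we get $g\in{\rm Aut}(\fs)$ with
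\begin{equation}\label{conj}
\rho(f_*\gamma)=g\rho(\gamma)g^{-1}\qquad(\gamma\in\pi_1(U_1)).
\end{equation}
As $\pi_1(U_1)\to\pi_1(U)$ is onto, $g\Pi g^{-1}\subset\Pi$, and $g$ normalizes $\bar\Pi$. By regularity \cite{Deligne}, a subspace of $\Sym^m\fs$ stable under $\bar\Pi$ and $g$ defines a horizontal submodule. Hence it is stable under $\fs$. In particular $\Lie\bar\Pi$ is $0$ or $\fs$.

If $\bar\Pi$ is finite, the $\bar\Pi$-orbit of an eigenline of $g$ is a finite set of lines permuted by $\bar\Pi$ and $g$. Their product is a line in some $\Sym^m\fs$, which must be stable under $\fs$. The adjoint group, being connected, then fixes each of the lines. This contradicts simplicity.

So the identity component $\bar\Pi^\circ$ is simple. Choose a finitely generated ring $R'\subset\bC$ such that $\Pi$ and $g$ lie in $GL_{\dim\fs}(R')$. This group has a torsion free normal subgroup of finite index, namely a suitable congruence subgroup. Let $\Pi'$ be its intersection with $\Pi\cap\bar\Pi^\circ$. Then $g\Pi'g^{-1}\subset\Pi'$. So $f$ lifts to a dominant rational self-map $f'$ of the finite cover of $U$ defined by $\rho^{-1}(\Pi')$. Let $Y$ be a smooth projective compactification of this cover. The local monodromies on $Y$ have finite order and lie in $\Pi'$, so they are trivial. Thus $\rho$ induces a representation of $\pi_1(Y)$ with image $\Pi'$.

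Let $sh:Y\to S$ be as in Proposition \ref{quoted}(ii). We have $\dim S>0$, since $\Pi'$ is infinite. Resolve $f'$ by morphisms $\pi,f'':Y'\to Y$, with $Y'$ smooth and $\pi$ birational. By (\ref{conj}) the two pull-backs of $\rho$ to $Y'$ are isomorphic. Hence $sh\circ f''$ contracts the general fiber of $sh\circ\pi$, and $f'$ descends to a dominant rational self-map of $S$. This map has finite order because $S$ is of general type. So $f'$ has a first integral. The coefficients of its minimal polynomial over $K$ are fixed by $\sigma$ and are not all constant. This contradicts Lemma \ref{bound}.
\end{proof}

We now compare the two characteristics. Fix a non-principal ultrafilter on an infinite set of places. A statement holds {\it for most} $\wp$ if it holds on a member of the ultrafilter. The ultraproduct of the $k_\wp$ is an algebraically closed extension of $F$ with the cardinality of the continuum. We identify it with $\bC$ by an $F$-isomorphism. Every complex variety, group, morphism or representation then has reductions for most $\wp$; for objects over $F$ these are the usual ones. By \L o\'s's theorem, the usual algebraic properties of finitely many such objects hold for most reductions. This includes the formation of commutator subgroups, whose elements are products of a bounded number of commutators.

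Let $K^*$ be the ultraproduct of the fields $k_\wp(X)$. The subfield $K\subset K^*$ consists of the sequences of functions of bounded degree, and $\sigma$ and $d$ extend to $K^*$. A module over $K^*$ is {\it defined over} $K$ if it is isomorphic to $M\otimes K^*$ for a module $M$ over $K$.

\begin{lem}\label{lift}
Let $M$ be a module over $K$.
\begin{enumerate}
\item[(i)] Every submodule of $M\otimes K^*$ comes from a submodule of $M$. Hence all subquotients of $M\otimes K^*$ are defined over $K$.
\item[(ii)] If $v\in M\otimes K^*$ and $\Phi v-v\in M$, then $v\in M$.
\item[(iii)] Every compatible connection on $M\otimes K^*$ comes from one on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
A submodule is an ultraproduct of submodules of the reductions of $M$. Their Pl\"ucker maps have bounded degree by Lemma \ref{bound}, which gives (i). For (ii), put $w=\Phi v-v$ and make $M\oplus K$ a module by $(u,c)\mapsto(\Phi u-\sigma(c)w,\sigma c)$. Apply (i) to the line through $(v,1)$. For (iii), subtract any connection on $M$. The difference is an element of $\Omega\otimes\End M\otimes K^*$ to which (ii) applies.
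\end{proof}

Let $j=(j_\wp)$ be a sequence of integers $\geq0$, possibly unbounded. We write $j=0$ or $j\geq1$ if this holds for most $\wp$. A superscript $(j)$ means that all coordinates and coefficients are raised to the power $p^{j_\wp}$. On constants this is an automorphism of $\bC$. It carries $G$ and a representation $V$ to conjugates $G^{(j)}$ and $V^{(j)}$, and it carries $A$ to $A^{(j)}\in G^{(j)}(K^*)$. Define the module
\[V_j=V^{(j)}\otimes_{\bC}K^*,\qquad \Phi=(A^{(j)})^{-1}\sigma.\]
A submodule is {\it standard} if it is $V'_j$ for a subrepresentation $V'\subset V$. Put $\fg=\Lie G$. We shall use three facts.

\smallskip
(F1) Submodules of $V_j$ correspond to sequences of equivariant points of level $\leq j_\wp$ in Grassmannians. So if $A_\wp$ is dense for most $\wp$, they are all standard, by Lemma \ref{dense}.

\smallskip
(F2) If $j\geq1$ then $dA^{(j)}=0$, so $d$ is a compatible flat connection on $V_j$. Its horizontal submodules are the Frobenius transforms of the submodules of $V_{j-1}$. Indeed, the reduced echelon basis of a horizontal subspace is killed by $d$, so its entries are $p$-th powers.

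\smallskip
(F3) Let $s_\wp$ be an equivariant point, of level exactly $j_\wp$, of a homogeneous space $Y_\wp$ of $G_\wp$. The tangent spaces of $Y_\wp^{(j)}$ at the points $s_\wp^{(j)}$ form a module $\Theta$ over $K^*$. The infinitesimal action is a morphism $\fg_j\to\Theta$, which is onto if $Y_\wp=G_\wp/H_\wp$ with $H_\wp$ reduced. If $j\geq1$, then
\[ds^{(j)}:T\otimes K^*\to\Theta\]
is a non-zero morphism of modules. It is a morphism because $\sigma s^{(j)}=A^{(j)}s^{(j)}$ and $dA^{(j)}=0$. It is non-zero because the coordinates of $s_\wp^{(j)}$ are not all $p$-th powers.

\smallskip
{\it In Lemmas \ref{zero}--\ref{general} we assume that condition {\rm (d)} of the Theorem fails.} In particular $A$ is dense over $\bC$. The assumption is inherited by all quotients of $G$ over $\bC$, so these Lemmas apply to the quotients too.

\begin{lem}\label{zero}
For most $\wp$ there is no reduced closed subgroup $H_\wp\neq G_\wp$ such that $G_\wp/H_\wp$ has an equivariant point of level $0$.
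\end{lem}

\begin{proof}
Suppose that such points $s_\wp$ exist for most $\wp$. The kernel of $\fg_0\to\Theta$ is a proper submodule. By Lemmas \ref{lift} and \ref{dense} it is $\fn\otimes K^*$ for a proper ideal $\fn\subset\fg$. Write $ds=\theta\cdot s$, where $\theta$ is a $1$-form with values in $\fg/\fn$. Then
\begin{equation}\label{MC}
f^*\theta=\Ad(A)\theta+dA\,A^{-1},\qquad d\theta=\tfrac12[\theta,\theta].
\end{equation}
The first equation is the derivative of $\sigma s=As$. For the second, note that $G_\wp\to G_\wp/H_\wp$ is smooth. So $s_\wp$ lifts to a point $g$ of $G_\wp$ over a separable extension, and $\theta_\wp$ is $dg\,g^{-1}$ modulo $\fn_\wp$. By Lemma \ref{lift}(ii), $\theta$ is defined over $K$. We may now enlarge $\fn$ to a maximal ideal, keeping (\ref{MC}).

If $\fg/\fn$ is simple, then $d-{\rm ad}\,\theta$ is a compatible flat connection on $\fS=(\fg/\fn)_A$. All submodules of $\Sym^m\fS$ come from subrepresentations, so they are stable under $\fS$. This contradicts Lemma \ref{lie}.

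Otherwise $\fg/\fn$ has dimension one. Then $\theta$ is closed and $f^*\theta-\theta=A^*\mu$, where $\mu$ is a non-zero invariant form on $G/[G,G]\simeq\Gm^r\times\Ga^{r'}$. Write $\mu=\sum c_i\,dt_i/t_i+dy$, where the $t_i$ are the coordinates of $\Gm^r$ and $y$ is a homomorphism to $\Ga$. If some $c_i\neq0$, Lemma \ref{closed}(ii) gives (d). If all $c_i=0$, then $y\neq0$, and $\theta=db$ by Lemma \ref{closed}(i). Hence $y(A)-\sigma b+b$ is constant, and again (d) holds.
\end{proof}

\begin{lem}\label{comm}
If $G$ is commutative, then $A_\wp$ is dense for most $\wp$.
\end{lem}

\begin{proof}
Otherwise there are equivariant points $s_\wp$ of non-trivial groups $G_\wp/H_\wp$. Their level $j$ is $\geq1$ by Lemma \ref{zero}. By (F3), some invariant $1$-form on $(G_\wp/H_\wp)^{(j)}$ pulls back under $s_\wp^{(j)}$ to a form $\theta_\wp\neq0$. This form is closed, and $f^*\theta_\wp=\theta_\wp$. By Lemma \ref{lift}(ii) the resulting form $\theta$ is defined over $K$. This contradicts Lemma \ref{closed}(i).
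\end{proof}

\begin{lem}\label{twist}
Let $j\geq1$, let $V$ be a non-trivial irreducible representation of $G$, and let $G'$ be the image of $G$ in $GL(V)$. Assume that the horizontal submodules of $W_j$ are standard for all representations $W$ of $G'$. Then $V_j$ is not defined over $K$.
\end{lem}

\begin{proof}
Suppose that $V_j\simeq M\otimes K^*$. By (F2) and Lemma \ref{lift}(iii), $M$ has a compatible flat connection.

If $\dim V\geq2$, the group $G'$ is reductive and not commutative. So its Lie algebra has a simple ideal $\fs\subset\End V$. By Lemma \ref{lift}(i), $\fs_j=\fS\otimes K^*$ for a submodule $\fS\subset\End M$. This $\fS$ is horizontal and is an absolutely simple Lie algebra. By hypothesis, every horizontal submodule of $\Sym^m\fS$ becomes standard over $K^*$, so it is stable under $\fS$. This contradicts Lemma \ref{lie}.

Now let $V$ be a character $\chi$. Take a basis $v$ of $M$, with $\Phi v=a^{-1}v$ and $\nabla v=\theta v$. Then $\theta$ is closed and $f^*\theta-\theta=-da/a$. By Lemma \ref{closed}(ii), a positive power of $a$ is cohomologous to a constant. For most $\wp$, the cocycles $\chi(A_\wp)^{p^{j_\wp}}$ and $a_\wp$ differ by a factor $\sigma u/u$, and all elements of $k_\wp^\times$ are roots of unity. So $\chi(A_\wp)^\nu=\sigma w/w$ for some $\nu>0$ and $w\in k_\wp(X)^\times$. Then $t^\nu/w$ is a first integral for the cocycle $\chi(A_\wp)$. This contradicts Lemmas \ref{comm} and \ref{dense} for the quotient $\Gm$.
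\end{proof}

\begin{lem}\label{simple}
If $G$ is simple of adjoint type, then $A_\wp$ is dense for most $\wp$.
\end{lem}

\begin{proof}
Suppose not. Call an equivariant point {\it moving} if the infinitesimal action of $\fg_\wp$ at that point is non-zero. Proper admissible subgroups give moving points. Among all moving points of all $G_\wp$-varieties choose one, $s_\wp$, of least level $j_\wp$. By Lemma \ref{dense} we may view it as a point of a homogeneous space $Y_\wp$. The morphism $\fg_j\to\Theta$ is non-zero.

It suffices to prove the following two statements.
\begin{enumerate}
\item If $j\geq1$ and $G$ acts non-trivially on $V$, then $V_j$ is not defined over $K$.
\item The module $\fg_j$ is irreducible.
\end{enumerate}
Indeed, by (2) the map $\fg_j\to\Theta$ is injective. So $Y_\wp=G_\wp/H_\wp$ with $H_\wp$ finite and reduced, and $\Theta=\fg_j$. Lemma \ref{zero} gives $j\geq1$. By (F3) and (2), $\fg_j$ is a quotient of $T\otimes K^*$. It is then defined over $K$, contrary to (1).

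To prove (1), let $W$ be any representation and $S\subset W_{j-1}$ a submodule. By the choice of $j$, the corresponding points of Grassmannians are not moving. So $S$ is stable under $\fg^{(j-1)}$. As $K^*$ has characteristic zero, $S$ is stable under $G^{(j-1)}(K^*)$, hence under $\sigma=A^{(j-1)}\Phi$. By the constant case of Lemma \ref{bound}(i), $S$ is spanned by constant vectors. Thus $S$ is standard. By (F2), all horizontal submodules of $W_j$ are standard. Now (1) follows from Lemmas \ref{twist} and \ref{lift}(i), applied to a non-trivial irreducible summand of $V$.

For $j=0$, (2) follows from Lemmas \ref{lift} and \ref{dense}. Let $j\geq1$, and suppose that $S\subset\fg_j$ is a proper non-zero submodule, of rank $q$. It is not standard, so it is not horizontal. Hence the line $\cL=\wedge^qS\subset(\wedge^q\fg)_j$ is not horizontal either.

Let $\cD_i$ be the space of differential operators of order $\leq i$ on $K$. It is a $K$-bimodule, and pull-back along the generically \'etale map $f$ makes it a module. Let $\cD_i\cL$ be the span of the derivatives of order $\leq i$ of elements of $\cL$. By compatibility these spans are submodules. Their union is horizontal, so it is $V_j$ for a representation $V$; put $r=\dim V$. The module
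\[Q_i=\cL^{-1}\otimes(\cD_i\cL/\cD_{i-1}\cL),\qquad \cD_{-1}=0,\]
is a quotient of $T^{\otimes i}\otimes K^*$, so it is defined over $K$. Since $G$ has no non-trivial character, the module $\det V_j=\cL^r\otimes\bigotimes_i\det Q_i$ is trivial. Hence $\cL^r\simeq M\otimes K^*$ for a module $M$ over $K$.

The line $\cL^r\subset(\Sym^rV)_j$ is again not horizontal. Its derivatives span a standard submodule $V'_j$. The group $G$ acts non-trivially on $V'$, since otherwise all submodules of $V'_j$ would be constant, and so horizontal. But for large $i$ the module $V'_j$ is a quotient of $K^*\otimes_K(\cD_i\otimes_KM)$. So it is defined over $K$, contrary to (1).
\end{proof}

\begin{lem}\label{general}
For every connected $G$, the cocycle $A_\wp$ is dense for most $\wp$.
\end{lem}

\begin{proof}
Suppose that $H_\wp\neq G_\wp$ is admissible for most $\wp$. Choose equivariant points of $G_\wp/H_\wp$. Their level $j$ is $\geq1$ by Lemma \ref{zero}. Let $\Theta$ be as in (F3). We first show that the following situation is impossible:
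\begin{enumerate}
\item[($\dagger$)] $\Theta$ is a quotient of a direct sum of modules $V_j$, where each $V$ is a non-trivial irreducible representation of a quotient of $G$ for which the Lemma is known.
\end{enumerate}
Indeed, by (F1) these $V_j$ are irreducible and satisfy the hypothesis of Lemma \ref{twist}. So $\Theta$ is a direct sum of some of them. By (F3), one of them is a quotient of $T\otimes K^*$ and is therefore defined over $K$. This contradicts Lemma \ref{twist}.

We also use two facts on abstract groups. A subgroup that maps onto the abelianization, and onto the quotient by a central subgroup, is the whole group. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. We now treat four cases in turn.

{\it Case 1: $G$ is a product of simple adjoint groups.} The module $\Theta$ is a quotient of $\fg_j$. So ($\dagger$) holds by Lemma \ref{simple}, a contradiction.

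{\it Case 2: $G$ is reductive.} By Case 1 and Lemma \ref{comm}, $H_\wp$ maps onto the adjoint group and onto the abelianization. Hence $H_\wp=G_\wp$.

{\it Case 3: $G=G_0\ltimes N$, where $G_0$ is reductive and $N$ is a representation of $G_0$ with $N^{G_0}=0$.} By Case 2, $H_\wp$ maps onto $G_{0,\wp}$. A maximal torus of $H_\wp$ maps onto a maximal torus of $G_{0,\wp}$, and it does so isomorphically because $N_\wp$ is unipotent. So the image of $\Lie H_\wp$ in $\Lie G_{0,\wp}$ is stable under conjugation and contains the Lie algebra of a maximal torus. The conjugates of the latter span $\Lie G_{0,\wp}$ for most $\wp$, since this is true over $\bC$. Thus $\Lie H_\wp+\Lie N_\wp=\fg_\wp$, and the same holds for all conjugates of $H_\wp$. Therefore $\Theta$ is a quotient of $N_j$, and ($\dagger$) holds, a contradiction.

{\it Case 4: $G$ is arbitrary.} Let $N$ be the unipotent radical. By Levi's theorem,
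\[G/[N,N]=(G_0\ltimes N')\times N'',\]
where the first factor is as in Case 3 and $N''$ is a vector group. By Case 3 and Lemma \ref{comm}, $H_\wp$ maps onto $(G/[N,N])_\wp$. Then $H_\wp\cap N_\wp$ maps onto the abelianization of $N_\wp$. So $H_\wp$ contains $N_\wp$, and $H_\wp=G_\wp$.
\end{proof}

The last Lemma allows the order to vary in Corollary \ref{jets}.

\begin{lem}\label{three}
Let $k$ be a field of characteristic $\neq2$ and let $m\geq3$. A subgroup of $\Gamma_m(k)$ that maps onto $\Gamma_3(k)$ equals $\Gamma_m(k)$.
\end{lem}

\begin{proof}
Let $N_i\subset\Gamma_m(k)$ consist of the jets that agree with the identity up to order $i$. The group $N_1$ is nilpotent, so it suffices to prove that $N_3\subset[N_1,N_1]$. For $1\leq i<m$, the quotient $N_i/N_{i+1}$ is the space $W_i$ spanned by the vector fields $t^\alpha\partial_u$ with $|\alpha|=i+1$. Up to sign, commutators induce the Lie bracket $W_a\times W_b\to W_{a+b}$. We must show that $W_i$ is spanned by such brackets when $i\geq3$.

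Suppose that $\alpha_l\geq2$ for some $l$. For $a=1,2$ we have
\[[t_l^{a+1}\partial_l,\ t_l^{-a}t^\alpha\partial_u]=\bigl(\alpha_l-a-(a+1)\delta_{lu}\bigr)\,t^\alpha\partial_u.\]
The two coefficients differ by $1$ or $2$, so one of them is non-zero in $k$. Otherwise $t^\alpha$ is a product of at least four distinct variables. Choose two of them, $t_l$ and $t_{l'}$, with $l,l'\neq u$. Then $[t_lt_{l'}\partial_{l'},\ t_l^{-1}t^\alpha\partial_u]=t^\alpha\partial_u$.
\end{proof}

We can now prove the statements of Section 1.

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a), and take the ultrafilter on the set of places at which there is a first integral. By Lemma \ref{dense}, $A_\wp$ is not dense at these places. So (d) holds, by Lemma \ref{general}. Next, (d) implies (c). Indeed, a first integral is a semi-invariant; if $\chi(A)=c\cdot\sigma b/b$, then $\chi(g)/b(x)$ is a semi-invariant; and if $\chi(A)=c+\sigma b-b$, then $\chi(g)-b(x)$ is one. Finally (c) implies (b) by part 4 of Examples \ref{ex}, and (b) implies (a).
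\end{proof}

\begin{proof}[Proof of Corollary \ref{forms}]
Assume that $f_\wp$ has an invariant form for infinitely many $\wp$, and apply the Theorem with $G=\Gm$ and $A=J$. If $f_J$ has a first integral over $\bC$, then some finite subgroup of $\Gm$ is admissible, so $J^\nu=\sigma b/b$ with $\nu\neq0$. Thus both cases of (d) give $J^\nu=c\cdot\sigma b/b$ with $\nu\neq0$, and $\omega_0^\nu/b$ is semi-invariant. Conversely, a semi-invariant form specializes to one over $k_\wp$ for almost all $\wp$, and a power of the latter is invariant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{jets}]
A differential invariant over $\bC$ specializes at almost all $\wp$. Conversely, fix $m\geq2$ and assume that infinitely many $f_\wp$ have an invariant of order $\leq m$. Over $\bC$ the abelianization of $\Gamma_m$ is $\Gm$, given by the Jacobian determinant, because homotheties act on each $W_i$ with non-zero weight. By (d), either $f$ has an invariant of order $\leq m$, or it has a semi-invariant form $\omega$. In the second case, for $\gamma\in R_2$ write $\gamma^*\omega=u(t)(dt_1\wedge\dots\wedge dt_n)^\nu$, where $u$ is defined up to first order. Then $\partial_1u(0)/u(0)$ is a non-constant function on $R_2$ that is invariant under $f$.

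Now let the order depend on $\wp$. One choice of \'etale coordinates serves for all orders and almost all $\wp$. If $p$ is odd and $f_\wp$ has a differential invariant, then some $\Gamma_m$ with $m\geq3$ has a proper admissible subgroup. By Lemma \ref{three} its image in $\Gamma_3$ is proper. So $f_\wp$ has an invariant of order $\leq3$, and the case $m=3$ applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
Condition (d) fails, so $A_\wp$ is dense for almost all $\wp$. Let $G=SL_r$ and let $y\neq0$ be a solution. For each $m$, the polynomials of degree $\leq m$ over $k_\wp(X)$ that vanish at $y$ form a submodule. By Lemma \ref{dense} it comes from a subrepresentation of $SL_r$. So these polynomials vanish on the orbit of $y$. This orbit is Zariski dense in $\bA^r$, and the polynomials are zero.
\end{proof}

\end{document}
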